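\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\newtheorem*{conA}{Construction Theorem A}
\newtheorem*{conB}{Construction Theorem B}
\newtheorem*{delt}{Delta Inequality}
\def\de{\Delta}
\def\vp{\varphi}
\def\ov{\overline}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\T{Teichm\"uller }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{\bf Existence of extremal Teichm\"uller mappings and of locally extremal mappings with given boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class in the universal \T space with more than one extremal mapping need not contain an extremal \T mapping. We determine exactly when it does: there must be no point of the disk at which all its extremal mappings agree. In that case it contains infinitely many extremal \T mappings, and they can be taken real-analytic. We also prove that every class contains a mapping which is extremal on all Jordan subdomains at once. Finally, we describe the sets on which the extremal mappings of a class can agree. We also show that a function $\rho$ with $0\le\rho<k$ a.e.\ is the modulus of a uniquely extremal coefficient of norm $k$ if and only if the polynomials are dense in $L^1((k-\rho)\,dxdy)$.
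\end{abstract}

\section{Introduction}

Let $\de$ be the unit disk and $M(\de)$ the open unit ball of $L^\infty(\de)$. For $\mu\in M(\de)$, let $f^\mu$ be the quasiconformal self-mapping of $\de$ with Beltrami coefficient $\mu$ which fixes $1,i,-1$. Two coefficients are equivalent if their mappings have the same boundary values, and the classes $[\mu]$ form the universal \T space $T(\de)$. The least norm of a coefficient in a class is its \emph{extremal norm} $k$. Coefficients of norm $k$ and their mappings are \emph{extremal}. We write $\E$ for the compact set of extremal mappings of the class.

For a bounded domain $G$, let $A(G)$ be the space of holomorphic functions with $\|\vp\|=\iint_G|\vp|<\infty$. Quasiconformal mappings $f,g$ of $G$ onto the same domain are equivalent if $f^{-1}\circ g$ is homotopic to the identity modulo the ideal boundary. Extremality on $G$ refers to this relation. For a Jordan domain, equivalence means equality of boundary values.

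As in \cite{Yao}, a \emph{\T mapping} is one with coefficient $k\ov\vp/|\vp|$, where $\vp\not\equiv0$ is meromorphic and not necessarily integrable. On surfaces of finite type, every class has a unique extremal, and it is a \T mapping. In the disk this remains true under Strebel's frame condition \cite{St76}, which holds on the open dense set of Strebel points \cite{La}. Elsewhere each part of the statement can fail. Strebel's chimney \cite{St62} has infinitely many extremals. Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM} found uniquely extremal coefficients of nonconstant modulus. Yao constructed classes with infinitely many extremals, none of them a \T mapping \cite{Yao04}, or even of constant modulus \cite{Yao}.

These examples leave two existence questions. Which classes do contain an extremal \T mapping? And does every class at least contain a mapping that cannot be improved on subdomains?

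Call $z\in\de$ \emph{rigid} for a class if all $f\in\E$ take the same value at $z$. Equivalently, the variability set of $z$ in the sense of Strebel \cite{St98,ELa} is a point. The rigid points form a relatively closed set $R$, and we put $\Omega=\de\setminus R$. The class has a unique extremal precisely when $\Omega=\varnothing$.

\begin{thm}\label{T1}
A class with more than one extremal mapping contains an extremal \T mapping if and only if it has no rigid point. It then contains infinitely many extremal \T mappings for which $\vp$ is holomorphic and has no zeros. These are real-analytic diffeomorphisms of $\de$.

More generally, every class contains an extremal mapping whose coefficient on $\Omega$ is $k\ov\vp/|\vp|$, with $\vp$ holomorphic and zero-free in $\Omega$.
\end{thm}

The examples of \cite{Yao} are built so that all extremals agree outside finitely many Jordan domains. By Theorem \ref{T1}, such agreement is the only possible obstruction when the extremal is not unique, and agreement at one point is already an obstruction.

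\begin{cor}\label{C1}
If an extremal \T mapping is not uniquely extremal, then infinitely many other extremal \T mappings have the same boundary values.
\end{cor}

\begin{cor}\label{C2}
The classes containing infinitely many extremal \T mappings are dense in the set of nonzero classes which are not Strebel points.
\end{cor}

The second question concerns the locally extremal mappings of Sheretov \cite{Sh}, that is, mappings which are extremal on subdomains. They are the quasiconformal counterparts of Aronsson's absolute minimizers \cite{Ar,CR}. Uniquely extremal mappings have this property. As far as we know, existence in an arbitrary class has been open, even if only Jordan subdomains are considered.

Call a domain $G\subset\de$ \emph{regular} if $(\inte\ov G)\setminus G$ has zero area. All Jordan domains are regular, and so are all domains whose boundary has zero area. We do not require $\ov G\subset\de$.

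\begin{thm}\label{T2}
Every class in $T(\de)$ contains a mapping $f$ such that $f|_G$ is extremal for every regular domain $G\subset\de$.
\end{thm}

Irregular domains are not covered; see Problem \ref{P1}.

In Sections \ref{S2} and \ref{S3} we identify $\Omega$ with a set of bounded point evaluations. Section \ref{S4} contains two constructions, and the main results are proved in Section \ref{S5}. Section \ref{S6} treats the possible rigid sets and the moduli of uniquely extremal coefficients.

Several of the tools are borrowed. The use of polynomial approximation to build extremal coefficients comes from \cite{BLMM} and Reich \cite{Re02}. Those constructions produce a new class, whereas in Theorems \ref{T1} and \ref{T2} the class is prescribed. Extremal problems with a variable dilatation bound are classical; see \cite{Re78}. We also use H\"ormander's weighted estimate \cite{Ho} and the simple laminates of convex integration \cite{AFS}.

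\section{The Delta Inequality and point evaluations}\label{S2}

We use the following standard facts \cite{AIM,GL}. Normalized $K$-quasiconformal self-mappings of $\de$ form a compact family under uniform convergence. A continuous pointwise bound on the dilatation passes to limits. If $\|\mu_n\|_\infty\le k<1$ and $\mu_n\to\mu$ a.e., then $f^{\mu_n}\to f^\mu$ uniformly. By the Hamilton--Krushkal--Reich--Strebel theorem, $\mu$ is extremal on $G$ if and only if
\[
\sup\Big\{\re\iint_G\mu\vp:\ \vp\in A(G),\ \|\vp\|=1\Big\}=\|\mu|_G\|_\infty .
\]

Fix $0<k<1$ and put $K=(1+k)/(1-k)$. For $\|\mu\|_\infty\le k$, let
\[
\delta_\mu(\vp)=k\|\vp\|-\re\iint_\de\mu\vp,\qquad \vp\in A(\de).
\]
Let $P(\mu)$ be the set of points having a neighborhood on which
\[
|\vp|\le C\,\delta_\mu(\vp)\quad\text{for all }\vp\in A(\de),
\]
with $C$ independent of $\vp$. This set is open. By the maximum principle it contains the inside of each of its Jordan curves, so its components are simply connected. Since polynomials are dense in $A(\de)$, it suffices to test polynomials.

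We quote the following from \cite{BLMM}; see also \cite[Section 2]{Yao}.

\begin{delt}
Let $\mu,\nu$ be equivalent, with $\|\nu\|_\infty\le\|\mu\|_\infty=k$, and let $u=(f^\nu)^{-1}\circ f^\mu$. Then
\[
\iint_\de|\mu_u|^2|\vp|\le C(k)\,\delta_\mu(\vp),\qquad\vp\in A(\de).
\]
\end{delt}

\begin{lem}\label{L1}
If $\mu$ is extremal with norm $k$, then $\Omega\subset P(\mu)$.
\end{lem}

\begin{proof}
Let $p\in\Omega$, and choose an extremal $\nu$ in the class with $f^\nu(p)\ne f^\mu(p)$. The mapping $u$ above extends by the identity to a quasiconformal mapping of the plane. Hence $V=u-z$ belongs to $W^{1,2}_0(\de)$, and $u_z\in L^q(\de)$ for some $q>2$. Put $s=1-2/q$.

For real $\psi$ smooth on $\ov\de$, integration by parts gives H\"ormander's inequality
\[
\iint_\de|V|^2\psi_{z\bar z}\,e^\psi\le\iint_\de|V_{\bar z}|^2e^\psi .
\]
For a polynomial $\vp$, take $\psi=|z|^2+\frac s2\log(|\vp|^2+\varepsilon)$, so that $\psi_{z\bar z}\ge1$, and let $\varepsilon\to0$. Since $V_{\bar z}=\mu_uu_z$ and $|\mu_u|^{2/s}\le|\mu_u|^2$, H\"older's inequality and the Delta Inequality yield
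\[
\iint_\de|V|^2|\vp|^s\le e\Big(\iint_\de|\mu_u|^2|\vp|\Big)^{s}\Big(\iint_\de|u_z|^q\Big)^{2/q}\le C\,\delta_\mu(\vp)^s .
\]
Now $|V|$ is bounded below on a disk about $p$, and $|\vp|^s$ is subharmonic. Thus $|\vp|\le C'\delta_\mu(\vp)$ on a smaller disk.
\end{proof}

\begin{lem}\label{L2}
If $\mu=k\ov{\vp_0}/|\vp_0|$ with $\vp_0\not\equiv0$ meromorphic, then $P(\mu)$ is empty or equal to $\de$.
\end{lem}

\begin{proof}
Let $Z$ be the discrete set of zeros and poles of $\vp_0$. Suppose $p\in P(\mu)\setminus Z$, and let $B\subset\de\setminus Z$ be any closed disk centered at $p$. With $F=\vp/\vp_0$ we have
\[
\delta_\mu(\vp)=k\iint_\de|\vp_0|\,(|F|-\re F).
\]
The negative part of $\re F$ is at most $|F|-\re F$. So the mean value property gives
\[
\iint_B|\re F|\le|B|\,|F(p)|+C\delta_\mu(\vp)\le C'\delta_\mu(\vp).
\]
Together with the bound for $F(p)$, this bounds $F$ by a multiple of $\delta_\mu(\vp)$ on compact subsets of $\inte B$. Hence $\inte B\subset P(\mu)$.

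It follows that $P(\mu)\setminus Z$ is open and closed in the connected set $\de\setminus Z$. If it is nonempty, then $P(\mu)$ contains $\de\setminus Z$, and it contains $Z$ by the maximum principle.
\end{proof}

\section{Some preparations}\label{S3}

A mapping whose coefficient has norm at most $k$ will be called \emph{slack} on an open set $W$ if the coefficient has norm less than $k$ on each compact subset of $W$. If an extremal mapping is slack on $W$, then $W\subset\Omega$. Indeed, we may precompose it with a diffeomorphism which is $C^1$-close to the identity, is supported in a small disk in $W$, and moves a given point.

\begin{lem}\label{L3}
Let $g=f^\mu$ be extremal with norm $k$. There is $f\in\E$ which is slack on $f^{-1}(g(P(\mu)))$.
\end{lem}

\begin{proof}
By summing small bump functions, choose a continuous function $\varepsilon:\ov\de\to[0,1]$ which is positive on $P(\mu)$ and satisfies
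\begin{equation}\label{eps}
\iint_\de\varepsilon|\vp|\le\delta_\mu(\vp),\qquad\vp\in A(\de).
\end{equation}
Let $c=\min(2/K^2,\,1-1/K)$, and define $b$ by
\[
\frac1{b(g(z))}=\frac1K+c\,\varepsilon(z).
\]
Then $b$ is continuous, $1\le b\le K$, and $b<K$ on $g(P(\mu))$. It suffices to find $f$ with the boundary values of $g$ whose inverse has pointwise dilatation $K_{f^{-1}}\le b$ a.e. By compactness, it is enough to do so with $f=g$ required only at finitely many boundary points $z_1,\dots,z_n$, where $n\ge4$ and the first three are $1,i,-1$.

Let $t\ge1$ be the least number for which some quasiconformal $f:\de\to\de$ satisfies $f(z_j)=g(z_j)$ for all $j$ and $K_{f^{-1}}\le tb$ a.e. The minimum is attained. Suppose that $t>1$. Let $f$ be a minimizer, let $\nu$ be its coefficient, and put
\[
\rho=\frac{tb\circ f-1}{tb\circ f+1}.
\]
Then $|\nu|\le\rho$, and $\rho$ is bounded away from $0$ and $1$.

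\emph{Step 1: the form of $\nu$.} Let $Q\subset A(\de)$ consist of the rational $\vp$ such that $\vp\,dz^2$ is real on $\partial\de$ and has no poles other than simple ones among the $z_j$. This is a real space of dimension $n-3$. We claim that $\nu=\rho\ov\vp/|\vp|$ for some nonzero $\vp\in Q$.

If not, there is $a>0$ with $\re\iint\nu\vp\le(1-a)\iint\rho|\vp|$ on $Q$. The Hahn--Banach theorem gives $\nu_1$ with $|\nu_1|\le(1-a)\rho$ and $\re\iint(\nu-\nu_1)\vp=0$ on $Q$.

The map $\sigma\mapsto(f^\sigma(z_4),\dots,f^\sigma(z_n))\in(\partial\de)^{n-3}$ is a real-analytic submersion at $0$, and the kernel of its derivative is the annihilator of $Q$. So there is a curve $\sigma_s=s(\nu-\nu_1)+O(s^2)$ in $L^\infty(\de)$ such that $f^{\sigma_s}$ fixes every $z_j$. At $f(z)$, the coefficient of $f^{\sigma_s}\circ f^{-1}$ has modulus
\[
\Big|\frac{\nu-\sigma_s}{1-\ov\nu\sigma_s}\Big|
=\big|\nu-s(1-|\nu|^2)(\nu-\nu_1)\big|+O(s^2)\le\rho-a's
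\]
for small $s>0$, with a constant $a'>0$. Thus $f\circ(f^{\sigma_s})^{-1}$ contradicts the minimality of $t$.

\emph{Step 2: a length--area estimate.} Let $\xi+i\eta=\int\sqrt\vp\,dz$ be a natural parameter. Derivatives and Jacobians of $f$ and $g$ are taken with respect to it. By Step 1, $|\partial_\eta f|^2=J_f/(tb\circ f)$.

The mapping $u=g^{-1}\circ f$ fixes the $z_j$. After reflection, it is homotopic to the identity on the sphere punctured at these points. Almost every vertical trajectory of $\vp$ in $\de$ is a cross-cut, and together with its reflection it forms a closed trajectory. A closed vertical trajectory minimizes $\int|d\eta|$ in its free homotopy class \cite[\S24]{St84}. Integrating over the trajectories, we get
\[
\|\vp\|\le\iint_\de|\partial_\eta(\eta\circ u)|\,d\xi d\eta .
\]
Put $E=|\nabla(\eta\circ g^{-1})|^2$. The integrand is at most $(E\circ f)^{1/2}|\partial_\eta f|$. By the Schwarz inequality and two changes of variable,
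\[
t\|\vp\|\le\iint_\de\frac Eb=\iint_\de\frac{|\partial_\xi g|^2}{J_g}\,\frac{d\xi d\eta}{b\circ g}
=\iint_\de\frac{|1+m|^2}{1-|m|^2}\,\frac{|\vp|}{b\circ g},
\]
where $m=\mu\vp/|\vp|$. Since $|m|\le k$,
\[
\frac{|1+m|^2}{1-|m|^2}\le\frac{1+2\re m+k^2}{1-k^2}\le K-2(k-\re m).
\]
Using \eqref{eps}, we obtain
\[
t\|\vp\|\le\|\vp\|-\frac2K\,\delta_\mu(\vp)+cK\,\delta_\mu(\vp)\le\|\vp\|.
\]
This contradicts $t>1$.
\end{proof}

\begin{prop}\label{Pr}
In a class of extremal norm $k>0$, we have $P(\mu)=\Omega$ for every extremal $\mu$. The components of $\Omega$ are simply connected, and some extremal mapping is slack on $\Omega$.
\end{prop}

\begin{proof}
Take $f$ and $g$ as in Lemma \ref{L3}. Slackness gives $f^{-1}(g(P(\mu)))\subset\Omega$. Since $f=g$ on $R$, we have $f(\Omega)=g(\Omega)$. Hence $P(\mu)\subset\Omega$, and Lemma \ref{L1} gives equality. The other assertions follow.
\end{proof}

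By means of Riemann mappings of source and target, Proposition \ref{Pr} and the constructions below apply to any simply connected subdomain of $\de$. To put the results together we use the following known fact.

\begin{lem}\label{L4}
Let $G\subset U\subset\de$ be domains, with $U$ simply connected. Let $f$ be quasiconformal on $U$, and let $g:G\to f(G)$ be equivalent to $f|_G$. The mapping equal to $g$ on $G$ and to $f$ on $U\setminus G$ is quasiconformal and equivalent to $f$. It has the same coefficient as $f$ a.e.\ on $U\setminus G$.
\end{lem}

\begin{proof}
The mapping $f^{-1}\circ g$ moves points a bounded distance in the hyperbolic metric of $G$ \cite{EM}. It therefore extends by the identity to a homeomorphism of the plane. By Bers's sewing lemma \cite{Be}, the extension is quasiconformal, with zero coefficient a.e.\ off $G$. Its displacement in the hyperbolic metric of $U$ is bounded too, so it fixes the ideal boundary of $U$.
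\end{proof}

\section{Two Construction Theorems}\label{S4}

We begin with a way of restoring the boundary values after a change in a smaller disk.

\begin{lem}\label{L5}
Let $0<r<r'<1$ and $S=\{r<|z|<r'\}$. Suppose that $\mu_n=\mu$ for $|z|>r$, that all these coefficients have norm at most $k$, and that $f^{\mu_n}\to f^\mu$ uniformly. For large $n$ there are quasiconformal mappings $g_n:\de\to\de$ such that $g_n=f^{\mu_n}$ for $|z|\le r$ and $g_n=f^\mu$ for $|z|\ge r'$. Moreover $g_n\to f^\mu$ uniformly, and $\mu_{g_n}\to\mu$ in $L^\infty(S)$.
\end{lem}

\begin{proof}
Write $f=f^\mu$. The mappings $H_n=f^{\mu_n}\circ f^{-1}$ are conformal on $f(S)$ and tend to the identity. Let $\chi:f(S)\to[0,1]$ be smooth, equal to $1$ near the inner boundary and to $0$ near the outer one. On $S$ put
\[
g_n=\big(\mathrm{id}+\chi\,(H_n-\mathrm{id})\big)\circ f .
\]
The first factor is conformal off the compact support of $\nabla\chi$, and it tends to the identity in $C^1$ on that support. So its coefficient tends to $0$ uniformly. For large $n$, the mapping $g_n$ is quasiregular in $\de$ and equals $f$ near $\partial\de$. It has degree one and is therefore a homeomorphism.
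\end{proof}

In our applications $\|\mu|_S\|_\infty<k$, so the same holds for $\mu_{g_n}$ when $n$ is large.

\begin{lem}\label{L6}
Let $0\le r_0<r<1$ and $\|\mu\|_\infty\le k$. Suppose $\mu=ke^{-i\im p}$ a.e.\ on $\{|z|\le r_0\}$, where $p$ is a polynomial. There are polynomials $p_n$, converging to $p$ uniformly on $\{|z|\le r_0\}$, such that the coefficients
\[
\mu_n=\begin{cases}ke^{-i\im p_n},&|z|\le r,\\ \mu,&|z|>r\end{cases}
\]
satisfy $f^{\mu_n}\to f^\mu$ uniformly.
\end{lem}

\begin{proof}
Let $A=\{r_0<|z|<r\}$. Consider the coefficients $\nu$ of norm at most $k$ which equal $\mu$ off $A$. Let $\mathcal C$ be the set of those for which the lemma holds. This set is closed under uniform convergence of $f^\nu$, and hence under a.e.\ convergence of $\nu$.

Suppose first that $|\nu|=k$ a.e.\ on $A$. Choose finitely many disjoint closed squares filling nearly all of $A$, on which $\nu$ is close in measure to constants $ke^{-i\theta_j}$. Their union with $\{|z|\le r_0\}$ has connected complement. Runge's theorem gives a polynomial close to $i\theta_j$ on the $j$th square and close to $p$ on $\{|z|\le r_0\}$. Thus $\nu\in\mathcal C$.

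Next suppose that $\nu$ is a constant of modulus less than $k$ on each of finitely many disjoint closed squares, and equals $k$ on the rest of $A$. Let $c$ be the constant on one square. There are real numbers $-1<v_-<0<v_+$ with $|c+v_\pm|=k(1+v_\pm)$. Take a periodic step function $v$ with values $v_\pm$ and mean zero. The mappings
\[
L_n(z)=z+c\bar z+2\int_0^{\re z}v(nx)\,dx
\]
are quasiconformal, have coefficients of modulus $k$, and converge uniformly to $z+c\bar z$.

Define $\nu_n$ by using these coefficients on each square, and $\nu$ elsewhere. Then $\nu_n\in\mathcal C$ by the first case. On each square $f^{\nu_n}\circ L_n^{-1}$ is conformal, so any limit of $f^{\nu_n}$ has coefficient $c$ there. Off the squares it has coefficient $\nu$. Hence $f^{\nu_n}\to f^\nu$, and $\nu\in\mathcal C$.

Finally, $\mu$ is an a.e.\ limit of coefficients of this second kind.
\end{proof}

\begin{conA}
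Let $f_0$ be a normalized mapping which is slack on $\de$, and let $\varepsilon>0$. There is a mapping $f$ with the same boundary values such that $|f-f_0|<\varepsilon$ and $\mu_f=k\ov\vp/|\vp|$, where $\vp$ is holomorphic and zero-free in $\de$.
\end{conA}

\begin{proof}
Fix radii $0=r_0=r_0'<r_1<r_1'<r_2<\cdots$ tending to $1$, and put $p_0=0$. We construct mappings $f_j$ and polynomials $p_j$ such that
\begin{enumerate}
\item[(a)] $\|\mu_{f_j}\|_\infty\le k$, and $\mu_{f_j}=ke^{-i\im p_j}$ a.e.\ for $|z|\le r_j$;
\item[(b)] $f_j=f_0$ for $|z|\ge r_j'$;
\item[(c)] $|f_j-f_{j-1}|<2^{-j}\varepsilon$ on $\de$, and $|p_j-p_{j-1}|<2^{-j}$ for $|z|\le r_{j-1}$.
\end{enumerate}
Given $f_{j-1}$, apply Lemma \ref{L6} with the radii $r_{j-1},r_j$, and then Lemma \ref{L5} with $S=\{r_j<|z|<r_j'\}$. On $S$ we have $f_{j-1}=f_0$, whose coefficient there has norm less than $k$. So for large $n$ the resulting mapping satisfies (a)--(c).

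The $p_j$ converge locally uniformly to a holomorphic function $p$. The mapping $f=\lim f_j$ has the boundary values of $f_0$ and the coefficient $ke^{-i\im p}$. Take $\vp=e^p$.
\end{proof}

The next construction, and those of Section \ref{S6}, use the same induction. Suppose countably many requirements are given. Each asks for a function $\vp$ of a specified kind, bounded on a set $E$, with
\begin{equation}\label{req}
\iint_E(k|\vp|-\re\mu\vp)<c(\vp).
\end{equation}
Suppose also that, within some family of coefficients of norm at most $k$, any one requirement can be met by an arbitrarily small change of $\mu$ in $L^1$. For fixed $\vp$, the left side of \eqref{req} is $L^1$-continuous in $\mu$. We can therefore meet the requirements in turn, using changes so small that the coefficients converge in $L^1$ and a.e., and that the limit meets every requirement with $c(\vp)$ replaced by $2c(\vp)$.

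\begin{conB}
Let $f_0$ be a normalized mapping which is slack on $\de$. There is a mapping $f$ with the same boundary values and $\|\mu_f\|_\infty\le k$, such that $f|_G$ is extremal with norm $k$ for every domain $G\subset\de$ which is not dense in $\de$.
\end{conB}

\begin{proof}
Consider the triples $(D,D',n)$, where $n\in\mathbb N$ and $D,D'\subset\de$ are disjoint closed disks with rational centers and radii. For each triple we require a rational function $\vp$, with no finite pole except at the center $a$ of $D'$, such that
\begin{equation}\label{loc}
\iint_{\de\setminus D'}(k|\vp|-\re\mu\vp)<\frac1n\iint_D|\vp|.
\end{equation}
We work in the family of coefficients $\mu$ for which $f^\mu$ is slack on $\de$ and has the boundary values of $f_0$.

Let $\mu$ belong to this family, and let $p$ be the center of $D$. Choose $r<r'<1$ with $[a,p]\subset\{|z|<r\}$. For large $m$, let $N_m$ be the $1/m$-neighborhood of the segment $[a,p]$. The complement of $(\ov\de\setminus N_m)\cup\{p\}$ in the sphere has two components, containing $a$ and $\infty$ respectively. By Runge's theorem there is a rational function $\vp_m$ with poles only at these two points such that
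\[
|\vp_m|<1/m\ \text{ on }\ov\de\setminus N_m,\qquad|\vp_m(p)|>1 .
\]
In particular $\iint_D|\vp_m|\ge|D|$. Choose $0<k_m<k$ with
\[
(k-k_m)\iint_{\de\setminus D'}|\vp_m|<1/m .
\]
Put $\mu_m=k_m\ov{\vp_m}/|\vp_m|$ on $N_m$ and $\mu_m=\mu$ elsewhere.

Since $\mu_m\to\mu$ a.e., Lemma \ref{L5} applies. For large $m$ it gives coefficients $\nu_m$ in our family, with $\nu_m=\mu_m$ on $N_m$ and $\nu_m\to\mu$ in $L^1$. They satisfy
\[
\iint_{\de\setminus D'}(k|\vp_m|-\re\nu_m\vp_m)\le\frac{1+2k\pi}{m}.
\]
So $\nu_m$ meets \eqref{loc} for large $m$.

The induction now gives $f=f^\mu$, with the boundary values of $f_0$, which meets \eqref{loc} for every triple with $2/n$ in place of $1/n$. If $G$ is not dense, choose $D\subset G$ and $D'$ disjoint from $G$. The corresponding functions $\vp$ belong to $A(G)$. As the integrand in \eqref{loc} is nonnegative,
\[
\re\iint_G\mu\vp\ge\Big(k-\frac2n\Big)\iint_G|\vp| .
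\]
Letting $n\to\infty$ shows that $f|_G$ is extremal with norm $k$.
\end{proof}

\section{Proof of the main results}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $k>0$. Suppose the class has more than one extremal and contains an extremal \T coefficient $\mu$. Then $P(\mu)=\Omega\ne\varnothing$ by Proposition \ref{Pr}. Lemma \ref{L2} gives $\Omega=\de$.

Conversely, suppose $\Omega=\de$. By Proposition \ref{Pr} the class contains a mapping slack on $\de$. Small perturbations in a disk give infinitely many such mappings. By Construction Theorem A, each of them is a uniform limit of extremal \T mappings of the class with $\vp$ holomorphic and zero-free. So there are infinitely many of the latter. Locally each is the composition of $\int\sqrt\vp\,dz$, an affine mapping and a conformal mapping. Hence it is a real-analytic diffeomorphism.

In a general class, take an extremal which is slack on $\Omega$. Apply Construction Theorem A in the components of $\Omega$, one at a time. By Lemma \ref{L4} each replacement gives an extremal mapping of the class. If there are infinitely many components, pass to the limit in $\E$.
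\end{proof}

Corollary \ref{C1} is immediate.

\begin{proof}[Proof of Corollary \ref{C2}]
Let $\mu$ be extremal, of norm $k>0$, in a class which is not a Strebel point. There are $\vp_n\in A(\de)$ of norm one with $\vp_n\to0$ locally uniformly and $\re\iint\mu\vp_n\to k$ \cite{ELi}. For $0<\varepsilon<1$, the same sequence shows that
\[
\mu_\varepsilon=\big(1-\varepsilon(1-|z|)\big)\mu
\]
is extremal with norm $k$. Its mapping is slack on $\de$, so Theorem \ref{T1} applies to $[\mu_\varepsilon]$. This class has several extremals and is therefore not a Strebel point. Finally, $\|\mu_\varepsilon-\mu\|_\infty\le\varepsilon$.
\end{proof}

Construction Theorem B does not prove Theorem \ref{T2} directly. The restriction of an extremal to a component of $\Omega$ may have a smaller extremal norm, and a rigid set of its own, and this can recur indefinitely. We handle all these stages together by Zorn's lemma.

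\begin{proof}[Proof of Theorem \ref{T2}]
Consider pairs $(\F,W)$, where $\F\subset\E$ is nonempty and compact, and $W\subset\de$ is open with simply connected components. We require two properties.
\begin{enumerate}
\item[(i)] Every $f\in\F$ is extremal on every regular domain $G\not\subset W$.
\item[(ii)] Let $f\in\F$, and let $U\subset W$ be a simply connected domain. If $f|_U$ is replaced by an equivalent mapping whose coefficient has norm at most $\|\mu_f|_U\|_\infty$, the resulting mapping belongs to $\F$.
\end{enumerate}
By Lemma \ref{L4}, $(\E,\de)$ is such a pair. Order the pairs by inclusion in both entries.

A chain $(\F_\alpha,W_\alpha)$ has the lower bound $(\bigcap\F_\alpha,\ \inte\bigcap W_\alpha)$. Indeed, the first entry is nonempty by compactness. The second contains the inside of each of its Jordan curves. A domain not contained in the second entry fails to lie in some $W_\alpha$, which gives (i), and (ii) is clear. Hence there is a minimal pair $(\F,W)$. By (i), it suffices to prove that $W=\varnothing$.

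Suppose $U$ is a component of $W$. Take $f\in\F$, and consider the class of $f|_U$. Let $k_U$, $\E_U$ and $R_U$ be its extremal norm, its compact set of extremals and its rigid set. By (ii), every element of $\E_U$ is the restriction of an element of $\F$.

\emph{Case 1: $R_U\ne\varnothing$.} Put
\[
\F'=\{g\in\F:\ g|_U\in\E_U\},\qquad W'=W\setminus R_U .
\]
The set $W'$ is open. Its components are simply connected by Proposition \ref{Pr}, or because $R_U=U$ when $k_U=0$. Property (ii) follows from Lemma \ref{L4}, since a domain in $W'$ either lies in $U$ or is disjoint from it.

For (i), we need only consider a domain $G\subset U$ which meets $R_U$. Suppose some $g\in\F'$ were not extremal on $G$. Replace $g|_G$ by an equivalent mapping with smaller norm. By Lemma \ref{L4} we obtain an element of $\E_U$ which is slack on $G$ with respect to $k_U$. Then no point of $G$ is rigid, a contradiction.

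\emph{Case 2: $R_U=\varnothing$.} Then $k_U>0$, and by Proposition \ref{Pr} some element of $\E_U$ is slack on $U$. Construction Theorem B, with $k_U$ in place of $k$, gives $f_*\in\E_U$ which is extremal on every subdomain that is not dense in $U$. Put
\[
\F'=\{g\in\F:\ g|_U=f_*\},\qquad W'=W\setminus U .
\]
Property (ii) is clear. For (i), it remains to consider a regular domain $G$ which is a dense subset of $U$. Then $U\subset\inte\ov G$, so $U\setminus G$ has zero area. The functions in $A(U)$ that show the extremality of $f_*$ therefore show that of $f_*|_G$.

In both cases $(\F',W')$ is a pair strictly smaller than $(\F,W)$. This contradiction completes the proof.
\end{proof}

\section{On rigid sets and uniquely extremal moduli}\label{S6}

In the construction of \cite{Yao}, the extremals can differ only in finitely many Jordan domains with disjoint closures. In fact the restriction found in Proposition \ref{Pr} is the only one.

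We use the following remark twice. Suppose $\|\mu\|_\infty\le k$ and there are polynomials with $\vp_n(p)=1$ and $\delta_\mu(\vp_n)\to0$. Since $\|\vp_n\|\ge\pi(1-|p|)^2$, the coefficient $\mu$ is extremal with norm $k$. Moreover $p\notin P(\mu)$.

\begin{thm}\label{T3}
An open set $W\subset\de$ is the set of nonrigid points of some class if and only if its components are simply connected.
\end{thm}

\begin{proof}
Necessity is part of Proposition \ref{Pr}, and Corollary \ref{C2} gives examples with $W=\de$. Let $W\ne\de$ have simply connected components, so that $\mathbb C\setminus W$ is connected. Let $C_j$ be a compact exhaustion of $W$. For each $n$, and each $p$ in a countable dense subset of $\de\setminus W$, we require a polynomial with
\begin{equation}\label{pt}
\vp(p)=1,\qquad\delta_\mu(\vp)<1/n .
\end{equation}
Start with $\mu=0$, and work with coefficients of norm less than $k$.

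At the $j$th step, a small neighborhood of $\mathbb C\setminus W$ contains a polygonal arc which joins $p$ to the exterior of $\ov\de$ and avoids $C_j$. Let $N$ be a connected neighborhood of this arc, of arbitrarily small area and disjoint from $C_j$. By Runge's theorem there is a polynomial with $\vp(p)=1$ which is arbitrarily small on $\ov\de\setminus N$. Redefine $\mu$ on $N\cap\de$ as $k'\ov\vp/|\vp|$, with $k'<k$ close enough to $k$. Then \eqref{pt} holds.

Each $C_j$ is affected by only finitely many steps. So the limit $\mu$ given by the induction of Section \ref{S4} has $f^\mu$ slack on $W$, and it is extremal by the remark above. Thus $W\subset\Omega$. The open set $P(\mu)=\Omega$ misses a dense subset of $\de\setminus W$, so $\Omega=W$.
\end{proof}

For example, there is a class whose rigid set is the radius $[0,1)$. By Theorem \ref{T1} it contains no extremal \T mapping, although almost every point is nonrigid.

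Finally we turn to the moduli of uniquely extremal coefficients. We need Thomson's theorem \cite{Th}, in the following form. Let $m$ be a finite positive measure with compact support in $\mathbb C$. If the polynomials are not dense in $L^1(m)$, there are a disk $B$ in the convex hull of the support and a constant $C$ such that $\sup_B|\vp|\le C\int|\vp|\,dm$ for all polynomials $\vp$.

\begin{thm}\label{T4}
Let $\rho$ be measurable, with $0\le\rho<k$ a.e.\ in $\de$. There is a uniquely extremal coefficient $\mu$ with $|\mu|=\rho$ and $\|\mu\|_\infty=k$ if and only if the polynomials are dense in $L^1((k-\rho)\,dxdy)$.
\end{thm}

\begin{proof}
Put $w=k-\rho$. If $|\mu|=\rho$, then $\iint w|\vp|\le\delta_\mu(\vp)$. So if the polynomials are not dense, Thomson's theorem gives $P(\mu)\ne\varnothing$. By Proposition \ref{Pr}, $\mu$ cannot be uniquely extremal with norm $k$.

Now suppose the polynomials are dense, and let $p\in\de$. Evaluation at $p$ is not bounded in $L^1(w\,dxdy)$. For if a bounded function $h$ represented it, then $(z-p)h$ would annihilate all polynomials, forcing $h=0$. Hence there are polynomials with $\vp_m(p)=1$ and $\iint w|\vp_m|\to0$. Since $w>0$ a.e., they tend to $0$ in measure.

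Given $\mu$ with $|\mu|=\rho$ and $\varepsilon>0$, let $\mu_m=\rho\ov{\vp_m}/|\vp_m|$ where $|\vp_m|>\varepsilon$, and $\mu_m=\mu$ elsewhere. Then $|\mu_m|=\rho$, $\mu_m\to\mu$ in $L^1$, and
\[
\delta_{\mu_m}(\vp_m)\le\iint_\de w|\vp_m|+2k\pi\varepsilon .
\]
So any requirement \eqref{pt} can be met by an arbitrarily small change in $L^1$ that preserves the modulus. Apply the induction, with $p$ running through a countable dense subset of $\de$. The limit $\mu$ has modulus $\rho$, is extremal with norm $k$, and has $P(\mu)=\varnothing$. By Lemma \ref{L1} it is uniquely extremal.
\end{proof}

The proof of necessity remains valid when $\rho=k$ on a set of positive measure. Our proof of sufficiency does not. We end with the two cases left open here.

\begin{prob}\label{P1}
Does every class contain a mapping which is extremal on every subdomain of $\de$, regular or not?
\end{prob}

\begin{prob}
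Which functions $\rho\le k$ that equal $k$ on a set of positive measure are moduli of uniquely extremal coefficients?
\end{prob}

\end{document}
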